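\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dlo}{\underline{d}}
\newcommand{\dhi}{\overline{d}}
\allowdisplaybreaks

\title{Cost Prophet Inequalities for Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the I.I.D.\ \emph{cost prophet inequality}, a decision maker sees $n$ costs one at a time, must accept one of them, and is compared with a prophet who pays the minimum. Livanos and Mehta showed that the optimal competitive ratio tends to a constant $\lambda(d)$ when the distribution function behaves like $x^d$ near zero, first for \emph{Entire} distributions and later throughout the domains of attraction of extreme value theory. They asked what happens beyond Entire distributions.

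We determine exactly which distributions admit a constant-factor cost prophet inequality. Apart from boundary cases, which we settle separately, the answer is given by one number $\kappa\in[0,\infty]$, the gap between an average of the log-quantile function and its concave envelope. The limit superior of the optimal ratio lies between $e^\kappa/(4(1+\kappa))$ and $(1+e)e^\kappa$, and both bounds are tight up to absolute constants. No smoothness or regular variation is assumed.

We also show that the exact constant $\lambda(d)$ holds for \emph{every} $n$ under a one-sided condition on the hazard rate. More generally, the values of $\lambda$ at a lower and an upper index enclose all limit points of the ratio, which contains the extreme value result as a special case. For regular distributions our criterion becomes a doubling condition, and for MHR distributions we find the exact worst case for each $n$. Finally, every $c\ge1$ is the limiting ratio of a distribution that lies in no domain of attraction.
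\end{abstract}

\section{Introduction}\label{sec:intro}

The prophet inequality of Krengel, Sucheston and Garling \cite{KS} says that a gambler who inspects independent rewards in sequence can earn half of their expected maximum. Its counterpart for costs describes a buyer who has to make a purchase by a deadline. She sees I.I.D.\ prices $X_1,\dots,X_n$ from a known distribution $\cD$ on $[0,\infty)$, rejected prices are lost, and she must accept one. Let $G(n)$ be her optimal expected cost, let $\beta_n=\E[\min_i X_i]$, and let $R(n)=G(n)/\beta_n$. We say that $\cD$ \emph{admits a constant-factor cost prophet inequality} if $\sup_n R(n)<\infty$.

No constant works for all distributions \cite{EHLM}. Livanos and Mehta \cite{LM22} therefore considered \emph{Entire} distributions, whose cumulative hazard rate $H=-\ln(1-F)$ is given by a convergent Puiseux series. Their main theorem states that, for large $n$, the optimal algorithm is $\lambda(d)$-competitive, where $d$ is the smallest exponent of the series and
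\[
\lambda(d)=\frac{(1+1/d)^{1/d}}{\Gamma(1+1/d)}.
\]
In \cite{LM25} they extended this, as a statement about $\lim_n R(n)$, to the domains of attraction for minima. To our knowledge, this is the most general published result for a fixed distribution. Both theorems require the distribution to have a limiting shape near zero, and both are asymptotic. This leaves the following questions, of which the first two are raised in \cite{LM22}.

\begin{center}
\emph{Which distributions admit a constant-factor cost prophet inequality, and with what constant?\\[2pt]
Does the bound $\lambda(d)$ hold for every $n$?\\[2pt]
Is a limiting shape necessary for the competitive ratio to converge?}
\end{center}

We answer all three questions.

\subsection{Overview of our Contributions and Techniques}

Call $\cD$ \emph{standard} if its mean $\mu$ is finite and $F(0)=0<F(x)$ for all $x>0$. The remaining distributions are easier, and Proposition~\ref{prp:boundary} decides each of them.

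\paragraph{Arbitrary Distributions.}
Let $Q(u)=\inf\{x\ge0: H(x)>u\}$ be the quantile function on the hazard scale. For $u>0$ define
\[
S(u)=\ln\min\{Q(u),\mu\},\qquad J(u)=u\int_u^\infty \frac{S(v)}{v^2}\dif v,
\]
and let $\widehat S$ be the least concave majorant of $S$ on $(0,\infty)$. Thus $J$ is an average of $S$, while $\widehat S$ is $S$ after ironing. The \emph{ironing gap} of $\cD$ is
\[
\kappa=\limsup_{u\to0}\bigl(J(u)-\widehat S(u)\bigr)\in[0,\infty].
\]

\begin{theorem}\label{thm:main}
A standard distribution admits a constant-factor cost prophet inequality if and only if $\kappa<\infty$. In that case,
\[
\frac{e^{\kappa}}{4(1+\kappa)}\;\le\;\limsup_{n\to\infty}R(n)\;\le\;(1+e)\,e^{\kappa}.
\]
Moreover, for every finite value of $\kappa$, each of the two bounds is attained up to an absolute constant factor.
\end{theorem}

An Entire distribution with smallest exponent $d$ has $\kappa=1/d$. By Stirling's formula, $\lambda(1/\kappa)=\Theta(e^\kappa/\sqrt{1+\kappa})$, so the constant of \cite{LM22} sits geometrically halfway between the two extremes. The ironing gap does not determine the ratio exactly: the factor $\Theta(1+\kappa)$ between the bounds cannot be removed.

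The proof rests on Legendre duality. The logarithm of the optimal online cost is, up to an additive constant, the Legendre transform of $J$. The logarithm of the prophet's cost is close to the Legendre transform of $S$, which depends only on $\widehat S$. The gap between two concave functions can be read off from the gap between their transforms.

\paragraph{The Constant $\lambda(d)$.}
We next keep the exact constant and drop the limiting shape. Let $\Phi(x)=\int_0^xH(y)\dif y$, and define the \emph{lower index}
\[
\dlo=\liminf_{x\to0}\frac{xH(x)}{\Phi(x)}-1 .
\]
The \emph{upper index} $\dhi$ is the infimum of all $d>0$ with the following property: for each $\varepsilon>0$ there is $x_0>0$ such that
\begin{equation}\label{eq:potter}
H(y)\le(1+\varepsilon)(y/x)^dH(x)\qquad\text{whenever }0<x\le y\le x_0 .
\end{equation}
This is an upper Karamata index \cite{BGT}. We set $\inf\emptyset=\infty$, and extend $\lambda$ continuously by $\lambda(0)=\infty$ and $\lambda(\infty)=1$.

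\begin{theorem}\label{thm:lambda}
\begin{enumerate}
\item[(i)] If $d>0$ and $\Phi(x)/x^{1+d}$ is non-decreasing, then $G(n)\le\lambda(d)\beta_n$ for every $n\ge1$. The constant is tight for $H(x)=x^d$.
\item[(ii)] Every standard distribution satisfies
\[
\lambda(\dhi)\le\liminf_{n\to\infty}R(n)\le\limsup_{n\to\infty}R(n)\le\lambda(\dlo).
\]
\end{enumerate}
\end{theorem}

The hypothesis of (i) holds whenever $H(x)/x^d$ is non-decreasing, and it allows atoms. In a domain of attraction, (ii) gives the limit found in \cite{LM25} (see Section~\ref{sec:prelim}). It also gives $R(n)\to\infty$ when $F$ is slowly varying at zero.

\begin{remark}
It is conjectured in \cite{LM22} that $R(n)\le\lambda(d)$ for all $n$ and all Entire distributions. This is false. For $H(x)=x-x^{3/2}+x^2$ we have $d=1$, but $R(n)>2=\lambda(1)$ for all large $n$ (Appendix~\ref{app:entire}). The main theorem of \cite{LM22} should therefore be read as a limit statement, as it is in \cite{LM25}, and a bound for every $n$ needs a further condition such as the one in (i).
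\end{remark}

\paragraph{Regular Distributions.}
In procurement, one usually assumes that the virtual cost $x+F(x)/f(x)$ is non-decreasing \cite{Myerson}. The virtual cost is the derivative of $qF^{-1}(q)$, so we call $\cD$ \emph{regular near zero} if $qF^{-1}(q)$ is convex on some interval $(0,q_0)$. For such distributions our criterion is particularly simple.

\begin{theorem}\label{thm:regular}
For a standard distribution that is regular near zero, the following are equivalent:
\begin{enumerate}
\item[(a)] $\sup_nR(n)<\infty$;
\item[(b)] there is $L>1$ such that $H(Lx)\ge2H(x)$ for all small $x$;
\item[(c)] $\dlo>0$.
\end{enumerate}
\end{theorem}

\paragraph{MHR Distributions.}
A monotone hazard rate (MHR) makes $H$ convex, so that $H(x)/x$ is non-decreasing. Theorem~\ref{thm:lambda}(i) then gives the factor $2$ for every $n$. In fact, the exponential distribution is the worst case at each horizon.

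\begin{theorem}\label{thm:mhr}
Let $e_1=1$ and $e_{n+1}=1-\exp(-e_n)$. If $H(x)/x$ is non-decreasing, then $G(n)\le ne_n\beta_n$ for every $n\ge1$, with equality for the exponential distribution.
\end{theorem}

\paragraph{Convergence Without a Limiting Shape.}
One might expect convergence of $R(n)$ to characterize the domains of attraction. It does not, whatever the value of the limit.

\begin{theorem}\label{thm:converse}
For every $\ell\ge0$ there is a standard distribution with $\kappa=\ell$ and $\lim_nR(n)=e^\ell$ that has $\dlo=0$ and lies in no domain of attraction.
\end{theorem}

These examples also show that Theorem~\ref{thm:regular} fails without regularity, and that ironing is needed in Theorem~\ref{thm:main}.

\subsection{Related Work}

The closest works are the two papers of Livanos and Mehta \cite{LM22,LM25}. Kennedy and Kertz \cite{KK} found the asymptotics of the optimal stopping value in the three domains of attraction. Assaf, Goldstein and Samuel-Cahn \cite{AGS} compared one choice, two choices and the prophet for minimization with power-law lower tails. Feng and Jin \cite{FJ} extended the asymptotic factor $2$ of \cite{LM22} to Entire distributions with non-decreasing $H(x)/x$, which they call quasi-MHR.

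A second line of work lets the distribution depend on $n$. Li and Wu \cite{LW} bound the worst-case ratio for costs in $[1,b]$, and this bound is sharpened in \cite{Exact}. Azar, Biran and Fiat \cite{ABF} allow several choices, and Azar and Biran \cite{AB} allow additional copies of the instance. These results do not decide whether the ratio of a given distribution is bounded in $n$.

We use several classical tools. Approximation by a Poisson stopping problem and its differential equation is well established; see Karlin \cite{Karlin}, K\"uhne and R\"uschendorf \cite{KR}, and Gnedin \cite{Gnedin}. Lemma~\ref{lem:ode} is a version that needs no limiting intensity. Lemma~\ref{lem:hardy} is a truncated form of the Hardy--Knopp inequality for harmonic means. Monotonicity of $H(x)/x^d$ is the star order of reliability theory, where sign-change arguments like those of Section~\ref{sec:lambda} are common \cite{BP}.

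\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lambda} proves Theorems~\ref{thm:lambda}--\ref{thm:mhr}. Section~\ref{sec:conclusion} lists open problems. The examples, including the proof of Theorem~\ref{thm:converse}, are in Appendix~\ref{app:examples}, and two deferred proofs are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

We exclude the distribution concentrated at $0$, and write $A\sim B$ for $A/B\to1$. The function $H$ takes values in $[0,\infty]$. If $\xi$ is a unit exponential variable, then $Q(\xi)$ has law $\cD$. Backward induction, as in \cite{LM22}, gives
\begin{equation}\label{eq:dp}
G(1)=\mu,\qquad G(n+1)=\E[\min\{X,G(n)\}]=\int_0^{G(n)}e^{-H(y)}\dif y .
\end{equation}
Additional information that is independent of the future costs does not lower this value. The prophet's cost is $\beta_n=\beta(n)$, where
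\begin{equation}\label{eq:beta}
\beta(t)=\int_0^\infty e^{-tH(y)}\dif y=t\int_0^\infty Q(u)e^{-tu}\dif u .
\end{equation}
In particular, $\beta(t)\ge ye^{-tH(y)}$ and $\beta(t)\ge Q(u)e^{-tu}$ for all $y$ and $u$. Let $I(u)=\int_0^uQ(v)\dif v$. Since $H$ and $Q$ are generalized inverses of each other,
\begin{equation}\label{eq:conj}
I(u)=\sup_{x\ge0}\,(ux-\Phi(x)),\qquad \Phi(x)=\sup_{u\ge0}\,(ux-I(u)).
\end{equation}

If $\mu=\infty$, every algorithm has infinite expected cost. The other non-standard distributions are covered by the next proposition, which is proved in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prp:boundary}
Let $0<\mu<\infty$. If the support of $\cD$ does not contain $0$, then $R(n)\to1$. If $F(0)>0$, then $R(n)$ is bounded when $0$ is an isolated point of the support, and $R(n)\to\infty$ otherwise.
\end{proposition}

\paragraph{Two Clocks.}
For a standard distribution, $0<H(y)<\infty$ on $(0,\mu]$ and $H(0+)=0$.

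\begin{definition}
For a standard distribution and $0<x\le\mu$, let
\[
W(x)=\int_x^\mu\frac{\dif y}{\Phi(y)},\qquad T(x)=\int_x^\mu\frac{\dif y}{yH(y)} .
\]
Both functions decrease continuously from $\infty$ to $0$. For $t>0$, define $g(t)$ and $x_t$ by $W(g(t))=T(x_t)=t$, put $g(0)=\mu$, and let
\[
m_t=\sup_{0<y<\mu}ye^{-tH(y)},\qquad \kappa_t=\ln\frac{x_t}{m_t}.
\]
\end{definition}

We have $g'=-\Phi(g)$, so $-g'/g\le H(g)\to0$. Consequently,
\begin{equation}\label{eq:shift}
g(t+c)\sim g(t)\quad\text{as }t\to\infty,\text{ for every fixed }c .
\end{equation}
The next lemma, proved in Appendix~\ref{app:proofs}, links these quantities to the ironing gap.

\begin{lemma}\label{lem:dual}
For a standard distribution,
\[
\ln x_t=\max_{u>0}\,(J(u)-tu),\qquad \ln m_t=\max_{u>0}\,(S(u)-tu),
\]
and all maximizers tend to $0$ as $t\to\infty$. Furthermore, $\kappa_t\ge0$ and $\kappa=\limsup_n\kappa_n=\limsup_t\kappa_t$. Finally, $J(u)-S(u)=uT(Q(u))$ whenever $Q(u)<\mu$, and
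\begin{equation}\label{eq:unironed}
\liminf_{u\to0}\,(J-S)(u)\le\kappa\le\limsup_{u\to0}\,(J-S)(u).
\end{equation}
\end{lemma}

\paragraph{Regular Variation.}
Note that $H\sim F$ at zero for a standard distribution. The function $H$ is \emph{regularly varying} with index $d\ge0$ if $H(rx)/H(x)\to r^d$ as $x\to0$, for all $r>0$. In that case Karamata's theorem gives $\Phi(x)\sim xH(x)/(1+d)$ and, if $d>0$, also $T(x)\sim1/(dH(x))$. Potter's bounds give \eqref{eq:potter} for every exponent larger than $d$ \cite[Theorems 1.5.6 and 1.5.11]{BGT}. Hence $\dlo=\dhi=d$. For $d>0$ we also have $H(Q(u))\sim u$, so \eqref{eq:unironed} gives $\kappa=1/d$.

A standard distribution in a domain of attraction for minima is either regularly varying with $d>0$, or rapidly varying, meaning that $H(rx)/H(x)\to0$ for all $r<1$ \cite{Resnick}. In the latter case, $\Phi(x)\le xH(rx)+(1-r)xH(x)$ shows that $\dlo=\infty$. In both cases Theorem~\ref{thm:lambda}(ii) determines $\lim_nR(n)$.

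\section{Optimal Algorithm: When the Approximation is Constant}\label{sec:main}

In this section $\cD$ is standard. We first determine the cost of the optimal algorithm, and then compare it with that of the prophet.

\subsection{Characterizing the Optimal Cost}

\begin{lemma}\label{lem:ode}
$G(n)\le g(n-1)$ for all $n\ge1$, and $G(n)\sim g(n)$.
\end{lemma}

\begin{proof}
Fix $j$ and let $v(t)=\int_0^{G(j)}e^{-tH(y)}\dif y$, so that $v(0)=G(j)$ and $v(1)=G(j+1)$. The weight $e^{-tH}$ lies in $[0,1]$ and has total mass $v(t)$ on $[0,G(j)]$. Since $H$ is non-decreasing, its integral against such a weight is smallest for the indicator of $[0,v(t)]$. Thus $-v'(t)\ge\Phi(v(t))$, that is, $\frac{\mathrm d}{\mathrm dt}W(v(t))\ge1$. It follows that $W(G(n))\ge n-1$, which is the first claim. In particular, $G(n)\to0$.

For the lower bound, let $k(y)=\Phi(y)/y$. This function is non-decreasing and $k(0+)=0$. Put $k_j=k(G(j))$. Jensen's inequality in \eqref{eq:dp} gives $\ln(G(j)/G(j+1))\le k_j$. Fix $n_0<n$, let $u=k(g(n))$, and define
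\[
\Psi(x)=\int_x^\mu\min\Bigl\{1,\frac u{k(y)}\Bigr\}\frac{\dif y}y\le uW(x).
\]
Then
\[
\Psi(G(j+1))-\Psi(G(j))\le k_j\min\{1,u/k_{j+1}\}\le u+k_j-k_{j+1}.
\]
Summing over $n_0\le j<n$ gives $\Psi(G(n))\le uW(G(n_0))+un+k_{n_0}$. If $G(n)<g(n)$, then $\Psi(G(n))=un+\ln(g(n)/G(n))$. Hence, in all cases,
\[
\ln\frac{g(n)}{G(n)}\le k(g(n))\,W(G(n_0))+k_{n_0}.
\]
Letting first $n$ and then $n_0$ tend to infinity gives $G(n)\ge(1-o(1))g(n)$. The first claim and \eqref{eq:shift} give the reverse inequality.
\end{proof}

\begin{lemma}\label{lem:local}
For every $y_0>0$ we have $\beta(t)\sim\int_0^{y_0}e^{-tH(y)}\dif y$. If two standard distributions agree in a neighborhood of $0$, their competitive ratios satisfy $R(n)\sim\widetilde R(n)$.
\end{lemma}

\begin{proof}
For $t>1$, the integral over $[y_0,\infty)$ is at most $\mu e^{-(t-1)H(y_0)}$. This is $o(\beta(t))$, because $\beta(t)\ge ye^{-tH(y)}$ for some $y>0$ with $H(y)<H(y_0)$. Thus the two prophets' costs are asymptotically equal. The clocks $W$ and $\widetilde W$ differ by a constant near $0$, so the two online costs are asymptotically equal by \eqref{eq:shift} and Lemma~\ref{lem:ode}.
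\end{proof}

\subsection{Constant Factor Competitive Ratio}

\subsubsection{Upper Bound}

\begin{lemma}\label{lem:hardy}
For every $t>0$ we have $x_t\le g(t)\le(1+e)x_t$.
\end{lemma}

\begin{proof}
The first inequality follows from $\Phi(y)\le yH(y)$. For the second, rescale the costs so that $x_t=1$. We may assume $1+e<\mu$, and must show $W(1+e)\le T(1)$. Let $\omega=1/H$ on $[1,\mu)$ and $\omega=0$ on $[\mu,\infty)$. By the Cauchy--Schwarz inequality, $(y-1)^2\le\Phi(y)\int_1^y\omega$ for $1<y\le\mu$. Therefore,
\[
W(1+e)\le\int_{1+e}^\infty\frac{1}{(y-1)^2}\int_1^y\omega(z)\dif z\dif y=\int_1^\infty\frac{\omega(z)}{\max\{z-1,e\}}\dif z .
\]
We compare this with $T(1)=\int_1^\infty\omega(z)\dif z/z$. Since $\omega$ is non-negative and non-increasing, it suffices to do so for $\omega=\one_{[1,Z]}$. If $Z\ge1+e$, the integral equals $\ln(Z-1)\le\ln Z$. If $1\le Z\le1+e$, it equals $(Z-1)/e$, which is at most $\ln Z$ by concavity.
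\end{proof}

Since $\beta_n\ge m_n$, Lemmas~\ref{lem:ode} and~\ref{lem:hardy} give
\begin{equation}\label{eq:upper}
R(n)\le(1+e+o(1))\,e^{\kappa_n}.
\end{equation}

\subsubsection{Lower Bound}

The prophet's cost can exceed $m_t$ by a large factor only if $ye^{-tH(y)}$ is close to its supremum on many scales. We show that this forces $\kappa_t$ to be large.

\begin{lemma}\label{lem:prophet}
For every $t>0$ we have $\int_0^\mu e^{-tH(y)}\dif y\le4(1+\kappa_t)\,m_t$.
\end{lemma}

\begin{proof}
For real $z$, let $\eta(z)=tH(m_te^z)$ if $m_te^z<\mu$, and $\eta(z)=\infty$ otherwise. The function $\eta$ is non-negative and non-decreasing. The definitions of $m_t$ and $x_t$ give
\[
\eta(z)\ge z\qquad\text{and}\qquad\int_{\kappa_t}^\infty\frac{\dif z}{\eta(z)}=1 .
\]
For $j>0$, let $A_j=\{z:\eta(z)\le z+j\}$ and $K=\kappa_t+j$. We claim that the Lebesgue measure $|A_j|$ is at most $4K$.

Every $z\in A_j$ has $z+j\ge0$, so the points with $z+j<2K$ contribute at most $2K$. Let $z_1<z_2$ be two of the remaining points, and write $Z_i=z_i+j\ge2K$. Then $z_1\ge\kappa_t$, and monotonicity of $\eta$ gives
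\[
1\ge\frac{z_1-\kappa_t}{Z_1}+\frac{z_2-z_1}{Z_2}=2-\frac K{Z_1}-\frac{Z_1}{Z_2}.
\]
Hence $Z_2\le Z_1^2/(Z_1-K)$, and $z_2-z_1\le KZ_1/(Z_1-K)\le2K$. The remaining points thus form a set of diameter at most $2K$, which proves the claim. Finally,
\[
\frac1{m_t}\int_0^\mu e^{-tH(y)}\dif y=\int_{-\infty}^\infty e^{-(\eta(z)-z)}\dif z=\int_0^\infty e^{-j}|A_j|\dif j\le4(\kappa_t+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:ode}--\ref{lem:prophet} give
\begin{equation}\label{eq:lower}
R(n)\ge(1-o(1))\,\frac{e^{\kappa_n}}{4(1+\kappa_n)}.
\end{equation}
The function $e^z/(1+z)$ increases to infinity on $[0,\infty)$, and $\limsup_n\kappa_n=\kappa$ by Lemma~\ref{lem:dual}. Each $R(n)$ is finite, so \eqref{eq:upper} and \eqref{eq:lower} prove the criterion and both bounds. The upper bound is tight up to a constant by Theorem~\ref{thm:converse}. The lower bound is tight up to a constant by Appendix~\ref{app:concave} if $\kappa\ge1$, and by the upper bound if $\kappa<1$.
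\end{proof}

\section{The Exact Constant Beyond Entire Distributions}\label{sec:lambda}

Given $d>0$, we write $a=1/d$ and $b=1+a$, so that
\[
\lambda(d)=\frac{b^a}{\Gamma(b)}=\frac{b^b}{\Gamma(b+1)} .
\]

\subsection{Upper Bound}

\begin{claim}\label{clm:gamma}
Let $b>1$ and let $Y$ have density $y^be^{-y}/\Gamma(b+1)$. Then $\Pr[Y>y]\le b/y$ for all $y>0$.
\end{claim}

\begin{proof}
Write $Y=Y_0+V$, where $Y_0$ and $V$ are independent Gamma variables of shapes $2$ and $b-1$. For $s>0$ we have
\[
e^s-s(1+s)\ge1-s^2/2+s^3/6>0,
\]
so $\Pr[Y_0>s]=(1+s)e^{-s}\le1/s$. Hence, for $v\ge0$,
\[
\Pr[Y_0>y-v]\le\frac1{\max\{1,y-v\}}\le\frac{1+v}y .
\]
Average over $v=V$ and use $\E[V]=b-1$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:lambda}(i)]
For $r\ge1$, the hypothesis gives $\Phi(r^ax)\ge r^b\Phi(x)$. By \eqref{eq:conj},
\[
I(ru)=\sup_x\,\bigl(r^bux-\Phi(r^ax)\bigr)\le r^bI(u).
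\]
Thus $\psi(u)=I(u)/u^b$ is non-increasing.

Take a unit-rate Poisson process on $(0,n]\times(0,\infty)$, and give the point $(s,u)$ the cost $Q(u)$. Scan $s$ downwards from $n$, and accept the first point with $u\le b/s$. The scan reaches $s$ with probability $(s/n)^b$, so it accepts a point almost surely. Its expected cost is
\[
\int_0^n(s/n)^bI(b/s)\dif s=b^bn^{-a}\,\E\Bigl[\psi\Bigl(\frac b{nU}\Bigr)\Bigr],
\]
where $U$ is uniform on $(0,1)$.

Let $X_i$ be the cost of the lowest point in the strip $n-i<s\le n-i+1$. These variables are I.I.D.\ with law $\cD$. Stop at $X_i$ if the accepted point lies in the $i$-th strip. This decision is independent of the later strips, and $X_i$ is at most the cost of the accepted point. The expression above is therefore an upper bound on $G(n)$.

On the other hand, \eqref{eq:beta} and Fubini's theorem give
\[
\beta_n=n^2\int_0^\infty I(u)e^{-nu}\dif u=\Gamma(b+1)\,n^{-a}\,\E[\psi(Y/n)] .
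\]
By Claim~\ref{clm:gamma}, $b/U$ stochastically dominates $Y$. As $\psi$ is non-increasing, $G(n)\le\lambda(d)\beta_n$.
\end{proof}

\subsection{Lower Bound}

\begin{lemma}\label{lem:star}
If $\cD$ is standard and $Q(u)/u^a$ is non-decreasing, then $\liminf_nR(n)\ge\lambda(d)$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(d)$. We claim that for all $t>1$ and $z\ge0$,
\begin{equation}\label{eq:sub}
\lambda\bigl(z\beta(t)+\beta'(t)\bigr)=\lambda\int_0^\infty Q(u)(1+tz-tu)e^{-tu}\dif u\le I(z).
\end{equation}
The inequality is linear in $Q$, and $Q$ is almost everywhere a non-negative mixture of the functions $u^a\one_{\{u>c\}}$ with $c\ge0$. For these functions we may rescale to $t=1$. It thus suffices to show that
\[
p(c)=\int_c^\infty u^a\Bigl[\one_{\{u<z\}}-\lambda(1+z-u)e^{-u}\Bigr]\dif u\ge0\qquad\text{for all }c\ge0 .
\]
For $c\ge z$,
\[
p(c)\ge\lambda\int_c^\infty u^a(u-c-1)e^{-u}\dif u\ge\lambda(c+1)^a\int_c^\infty(u-c-1)e^{-u}\dif u=0 .
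\]
Next, $p(0)=z^b/b-b^a(1+z-b)\ge0$, because the subtracted term is the tangent to the convex function $z^b/b$ at $z=b$. On $(0,z)$ the bracket is increasing, so $p'$ changes sign at most once, from positive to negative. Hence $p\ge\min\{p(0),p(z)\}\ge0$ on $[0,z]$. This proves \eqref{eq:sub}.

Taking the supremum over $z$ and using \eqref{eq:conj}, we get $\Phi(\lambda\beta(t))\le-\lambda\beta'(t)$. Choose $t_0>1$ with $\lambda\beta(t_0)\le\mu$. For $t\ge t_0$ we then have $\frac{\mathrm d}{\mathrm dt}W(\lambda\beta(t))\ge1$, and so $\lambda\beta(t)\le g(t-t_0)$. The lemma follows from \eqref{eq:shift} and Lemma~\ref{lem:ode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}(ii)]
Let $0<d<\dlo$. Then $\Phi(x)/x^{1+d}$ is non-decreasing on some interval $(0,x_0]$. The law of $\min\{X,x_0\}$ has $\Phi=\infty$ beyond $x_0$, so it satisfies the hypothesis of (i). By Lemma~\ref{lem:local}, $\limsup_nR(n)\le\lambda(d)$. Now let $d\uparrow\dlo$.

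For the lower bound, let $d>\dhi$ and $\varepsilon>0$, take $x_0$ as in \eqref{eq:potter}, and choose $v_0>0$ with $Q(v_0)<x_0$. Let $0<u\le v\le v_0$. If $0<x<Q(u)$ and $Q(v)<y\le x_0$, then $H(x)\le u$ and $H(y)>v$. Applying \eqref{eq:potter} and letting $x\uparrow Q(u)$ and $y\downarrow Q(v)$ gives
\[
Q(u)/u^a\le(1+\varepsilon)^a\,Q(v)/v^a .
\]
Define
\[
Q_2(v)=v^a\sup_{0<u\le\min\{v,v_0\}}Q(u)/u^a,
\]
and let $Q_1$ equal $Q$ on $(0,v_0]$ and $Q_2$ on $(v_0,\infty)$. Both functions are non-decreasing, and $Q_1\le Q_2\le(1+\varepsilon)^aQ_1$. The laws of $Q_1(\xi)$ and $Q_2(\xi)$ are standard, and their competitive ratios satisfy $R_1(n)\ge(1+\varepsilon)^{-a}R_2(n)$.

Lemma~\ref{lem:star} applies to $Q_2$, and $R(n)\sim R_1(n)$ by Lemma~\ref{lem:local}. Thus $\liminf_nR(n)\ge(1+\varepsilon)^{-a}\lambda(d)$. Let $\varepsilon\downarrow0$ and $d\downarrow\dhi$. The cases $\dlo=0$ and $\dhi=\infty$ of the two bounds are trivial.
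\end{proof}

For $H(x)=x^d$ both indices equal $d$, which gives the tightness claimed in (i).

\subsection{Special Case: Regular Distributions}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If (b) holds, then for small $x$,
\[
\Phi(x)\le\frac xLH(x/L)+\Bigl(x-\frac xL\Bigr)H(x)\le\Bigl(1-\frac1{2L}\Bigr)xH(x),
\]
which gives (c). Theorem~\ref{thm:lambda}(ii) shows that (c) implies (a).

Assume (a). By Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}, there is $K>0$ with $\kappa_t\le K$ for all large $t$. Let $t$ be large and let $u$ maximize $S(u)-tu$, so that $u$ is small and $J(u)-S(u)\le\kappa_t\le K$. Since $S$ is non-decreasing, $J(u)\ge(S(u)+S(2u))/2$. Hence $Q(2u)\le e^{2K}Q(u)$.

Let $P(q)=qF^{-1}(q)$, $q=1-e^{-u}$ and $q'=1-e^{-2u}=q+qe^{-u}$. Then $S(u)=\ln P(q)-\ln q$ and $P(q')\le2e^{2K}P(q)$. The maximality of $u$ and the convexity of $P$ bound the left derivative of $S$ from both sides:
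\[
t\le S'_-(u)\le e^{-u}\,\frac{P'_-(q)}{P(q)}\le\frac{e^{-u}P(q')}{(q'-q)P(q)}\le\frac{2e^{2K}}q\le\frac{4e^{2K}}u .
\]
With $C=4e^{2K}$, it follows that $\ln m_{2t}\ge S(u)-2tu\ge\ln m_t-C$. Therefore $\ln(x_t/x_{2t})\le K+C$, and
\[
t=T(x_{2t})-T(x_t)\le\frac{K+C}{H(x_{2t})}.
\]
Every small $x$ equals $x_{2t}$ for some large $t$, so $H(x)T(x)\le K'$ for small $x$, where $K'=2(K+C)$. For $L=e^{2K'}$ we also have $T(x)\ge2K'/H(Lx)$. Together these give (b).
\end{proof}

\subsection{Special Case: MHR Distributions}

\begin{proof}[Proof of Theorem~\ref{thm:mhr}]
The unit exponential distribution has $G(n)=e_n$ and $\beta_n=1/n$. Its ratio is $r_n=ne_n$, and in particular $r_n\ge1$. In general, the hypothesis implies that $Q(u)/u$ is non-increasing.

We use induction on $n$, the case $n=1$ being trivial. Put $z=e_n$. Accepting the first cost $Q(\xi)$ exactly when $\xi<z$ shows that
\[
G(n+1)\le\int_0^zQ(u)e^{-u}\dif u+e^{-z}r_n\beta_n .
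\]
Hence $G(n+1)-r_{n+1}\beta_{n+1}\le\int_0^\infty Q(u)w(u)\dif u$, where
\[
w(u)=e^{-u}\one_{\{u<z\}}+e^{-z}r_nne^{-nu}-r_{n+1}(n+1)e^{-(n+1)u}.
\]
Let $p(c)=\int_c^\infty uw(u)\dif u$. All steps above are equalities for $Q(u)=u$, so $p(0)=0$. Also $p(\infty)=0$, and
\[
p(z)=e^{-(n+1)z}\Bigl[z(nz+1)-(1-e^{-z})\bigl((n+1)z+1\bigr)\Bigr]\ge0 .
\]
The last inequality holds because $1-e^{-z}\le z/(1+z/2)$ and because $nz\ge1$ gives $(n+1)z+1\le(1+z/2)(nz+1)$.

On each of $(0,z)$ and $(z,\infty)$, the function $e^{(n+1)u}w(u)$ is increasing. So on each interval $p'$ changes sign at most once, from positive to negative, and $p\ge0$ everywhere. Equivalently, $\int_0^cuw(u)\dif u\le0$ for all $c\in[0,\infty]$. As $Q(u)/u$ is non-negative and non-increasing, $\int_0^\infty Qw\le0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} and Proposition~\ref{prp:boundary} decide, for every distribution, whether a constant-factor I.I.D.\ cost prophet inequality exists. The constant $\lambda(d)$ needs only a one-sided condition, under which it holds at every horizon. We have not resolved the following questions.
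\begin{itemize}
\item The examples of Theorem~\ref{thm:converse} have $\dlo=0$. If $\dlo>0$ and $R(n)$ converges to a limit larger than $1$, must $F$ be regularly varying?
\item What are the best absolute constants in Theorem~\ref{thm:main}?
\item Is there a similar criterion for non-identical distributions when the algorithm chooses the order of arrival?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AGS} D.~Assaf, L.~Goldstein and E.~Samuel-Cahn. Two-choice optimal stopping. \emph{Advances in Applied Probability} 36, 2004.
\bibitem{AB} Y.~Azar and I.~Biran. Competition complexity of min-prophet inequalities. arXiv:2611.39782.
\bibitem{ABF} Y.~Azar, I.~Biran and A.~Fiat. Multi choice min prophet. \emph{ESA}, 2026. arXiv:2607.05085.
\bibitem{BP} R.~E.~Barlow and F.~Proschan. \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston, 1975.
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
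\bibitem{EHLM} H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat and M.~Monemizadeh. Prophet secretary. \emph{SIAM Journal on Discrete Mathematics} 31, 2017.
\bibitem{Exact} Exact tight competitive ratio for the bounded-cost minimization prophet inequality. Preprint, arXiv:2612.41760.
\bibitem{FJ} Y.~Feng and Y.~Jin. Beyond regularity: simple versus optimal mechanisms, revisited. arXiv:2411.03583.
\bibitem{Gnedin} A.~Gnedin. Optimal stopping for the uniform distribution. arXiv:2601.04371.
\bibitem{Karlin} S.~Karlin. Stochastic models and optimal policy for selling an asset. In \emph{Studies in Applied Probability and Management Science}, Stanford University Press, 1962.
\bibitem{KK} D.~P.~Kennedy and R.~P.~Kertz. The asymptotic behavior of the reward sequence in the optimal stopping of i.i.d.\ random variables. \emph{Annals of Probability} 19, 1991.
\bibitem{KS} U.~Krengel and L.~Sucheston. Semiamarts and finite values. \emph{Bulletin of the AMS} 83, 1977.
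\bibitem{KR} R.~K\"uhne and L.~R\"uschendorf. Approximation of optimal stopping problems. \emph{Stochastic Processes and their Applications} 90, 2000.
\bibitem{LW} H.~Li and X.~Wu. Minimization prophet inequality with bounded costs. arXiv:2609.06464.
\bibitem{LM22} V.~Livanos and R.~Mehta. Prophet inequalities for cost minimization. arXiv:2209.07988. Conference version in \emph{SODA}, 2024.
\bibitem{LM25} V.~Livanos and R.~Mehta. Minimization I.I.D.\ prophet inequality via extreme value theory: a unified approach. \emph{EC}, 2025. arXiv:2411.19851.
\bibitem{Myerson} R.~B.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 1981.
\bibitem{Resnick} S.~I.~Resnick. \emph{Extreme Values, Regular Variation and Point Processes}. Springer, 1987.
\end{thebibliography}

\appendix
\section*{Appendix}

\section{Counterexamples}\label{app:examples}

\subsection{Convergence Outside the Domains of Attraction}

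\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For $k\ge1$, let $u_k=1/k!$ and $L_k=\ell k+\sqrt k$, and define $y_1=1$ and $y_{k+1}=y_ke^{-L_k}$. Let $H(0)=0$, $H=u_k$ on $[y_{k+1},y_k)$, and $H=\infty$ on $[1,\infty)$. This distribution is standard. Below, $k$ is large enough that $y_{k-1}<\mu$, and limits are taken as $k\to\infty$.

Since $L_k\to\infty$, we have $\Phi(y_k)\sim u_ky_k$. Taking $x$ just below $y_k$ shows that $\dlo=0$. At such points $H(x/2)=H(x)$. So $H$ is neither rapidly varying nor regularly varying with positive index, and $\cD$ lies in no domain of attraction.

\emph{The ironing gap.} We have
\[
u_{k+1}T(y_{k+1})=\frac{u_kT(y_k)+L_k}{k+1},
\]
so $u_kT(y_k)\to\ell$. On $[u_k,u_{k-1})$ we have $Q=y_k$ and $J(u)-S(u)=uT(y_k)\ge u_kT(y_k)$. Hence $\kappa\ge\ell$ by \eqref{eq:unironed}. The same formula shows that $J$ is affine on $[u_k,u_{k-1}]$, so $J-\widehat S$ is convex there. At the endpoints it is at most $J-S$, which tends to $\ell$ along the sequence $(u_k)$. Thus $\kappa=\ell$.

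\emph{The algorithm.} Let $t_k=W(y_k)$. For $t\in[t_k,t_{k+1}]$, the equation $g'=-\Phi(g)$ gives $\Phi(g(t))=\Phi(y_k)e^{-u_k(t-t_k)}$. In particular,
\begin{equation}\label{eq:step}
e^{-u_k(t_{k+1}-t_k)}=\frac{\Phi(y_{k+1})}{\Phi(y_k)}\sim\frac{y_{k+1}}{(k+1)y_k}.
\end{equation}
Thus $u_{k+1}t_{k+1}=(u_kt_k+L_k+\ln(k+1)+o(1))/(k+1)$, and $u_kt_k\to\ell$. Put $A=y_ke^{-u_k(t-t_k)}$. Uniformly for $t\in[t_k,t_{k+1}]$,
\[
g(t)=y_{k+1}+\frac{\Phi(g(t))-\Phi(y_{k+1})}{u_k}\sim y_{k+1}+A .
\]

\emph{The prophet.} We estimate the terms of $\beta(t)=\sum_{j\ge1}(y_j-y_{j+1})e^{-u_jt}$, uniformly on the same interval.
\begin{itemize}
\item The terms with $j>k+1$ sum to at most $y_{k+2}=o(y_{k+1})$.
\item The term $j=k$ is $(1+o(1))e^{-\ell}A$.
\item Let $B_k=\sum_{j<k}y_je^{-u_jt_k}$. By \eqref{eq:step},
\[
\frac{B_{k+1}}{y_{k+1}}\le\frac{1+o(1)}{k+1}\Bigl(\frac{B_k}{y_k}+1\Bigr),
\]
so $B_k=o(y_k)$. The terms with $j<k$ therefore sum to at most $B_ke^{-u_k(t-t_k)}=o(A)$.
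\item Let $\delta=u_k(t_{k+1}-t)$. If $\delta\le2\ln(k+1)$, then $u_{k+1}t=\ell+o(1)$, and the term $j=k+1$ is $(1+o(1))e^{-\ell}y_{k+1}$. Otherwise, \eqref{eq:step} gives $A\sim y_{k+1}e^\delta/(k+1)$, so both this term and $y_{k+1}$ are $o(A)$.
\end{itemize}
Altogether, $\beta(t)\sim e^{-\ell}(y_{k+1}+A)\sim e^{-\ell}g(t)$. By Lemma~\ref{lem:ode}, $R(n)\to e^\ell$.
\end{proof}

\subsection{Tightness of the Lower Bound}\label{app:concave}

Let $S_0$ be the piecewise linear function on $(0,\infty)$ that interpolates $S_0(2^k)=k$ for $k\in\mathbb Z$. It is concave. For $a>0$, the function $Q=e^{aS_0}$ defines a standard distribution. Put $J_0(u)=u\int_u^\infty S_0(v)v^{-2}\dif v$ and $\theta=J_0-S_0$. Integration by parts gives
\[
\theta(u)=u\int_u^\infty\frac{S_0'(v)}v\dif v,\qquad\theta(2u)=\theta(u),\qquad\theta(u)=u\ln(4/u)\ \text{ on }[1,2].
\]
The maximum of $\theta$ on $[1,2]$ is $4/e$, attained only at $u=4/e\in(5/4,7/4)$. The function $S=\min\{aS_0,\ln\mu\}$ is concave, and $0\le aJ_0(u)-J(u)=O(u)$. Therefore $\kappa=4a/e$, which can be any positive number.

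Let $M(t)=\max_u\exp(aJ_0(u)-tu)$, so that $x_t\le M(t)$. The ratio $M(t)/\beta(t)$ is invariant under $t\mapsto2t$. We may thus assume that the maximizer $u$ lies in $[1,2]$. Then
\[
t=aJ_0'(u)=a\theta(u)/u\ge a/2,\qquad M(t)=e^{a\theta(u)}Q(u)e^{-tu}.
\]
If $u\notin[5/4,7/4]$, then $\theta(u)\le4/e-c$ for an absolute constant $c>0$. Since $\beta(t)\ge Q(u)e^{-tu}$, we get $M(t)/\beta(t)\le e^{\kappa-ca}\le e^\kappa/(ca)$.

If $u\in[5/4,7/4]$, note that $aS_0(v)-tv$ is affine on $[1,2]$. It is therefore at least its value at $u$ on an interval of length $1/4$. By \eqref{eq:beta}, $\beta(t)\ge(t/4)Q(u)e^{-tu}$, and so $M(t)/\beta(t)\le8e^\kappa/a$.

Lemmas~\ref{lem:ode} and~\ref{lem:hardy} now give $\limsup_nR(n)=O(e^\kappa/\kappa)$, with an absolute constant.

\subsection{An Entire Distribution with Ratio Above $\lambda(d)$}\label{app:entire}

Let $H(x)=x-x^{3/2}+x^2$. Its derivative $1-\frac32\sqrt x+2x$ is positive, so $H$ defines an Entire distribution with $d=1$. Expanding \eqref{eq:dp} gives
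\[
\frac1{G(n+1)}=\frac1{G(n)}+\frac12-\frac25\sqrt{G(n)}+O(G(n)).
\]
Since $G(n)\to0$, we first get $G(n)\sim2/n$. Summing the recurrence then gives $1/G(n)=n/2-\frac45\sqrt{2n}+o(\sqrt n)$.

Also $Q(u)=u+u^{3/2}+O(u^2)$ uniformly in $u>0$, so $\beta_n=1/n+\Gamma(5/2)n^{-3/2}+O(n^{-2})$. Hence
\[
R(n)=2+\frac{2}{\sqrt n}\Bigl(\frac{8\sqrt2}5-\frac{3\sqrt\pi}4+o(1)\Bigr),
\]
and $8\sqrt2/5>2>3\sqrt\pi/4$.

\section{Missing Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prp:boundary}}

Let $x_*$ be the left endpoint of the support. The sequence $G(n)$ decreases to a limit $z$ with $z=\E[\min\{X,z\}]$, so $z\le x_*$. Since $G(n)\ge\beta_n\ge x_*$, we get $R(n)\to1$ if $x_*>0$.

Now let $p=1-F(0)\in(0,1)$. By \eqref{eq:dp},
\begin{equation}\label{eq:atom}
G(i)\bigl(1-F(G(i))\bigr)\le G(i+1)\le pG(i).
\end{equation}
If $F$ is constant on some interval $[0,y)$, then $\beta_n\ge yp^n$ and $G(n)\le\mu p^{n-1}$, so $R(n)$ is bounded.

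Suppose that there is no such interval. By \eqref{eq:atom}, $G(i+1)/G(i)\to p$, and so $C=\sup_iG(i)/G(i+1)$ is finite. Iterating \eqref{eq:atom} gives
\[
\int_{G(j+1)}^{G(j)}(1-F)^n\le C\,G(j+1)\bigl(1-F(G(j+1))\bigr)^n\le C\,G(n+j+1)\le Cp^{j+1}G(n).
\]
Summing over $j\ge j_0$, we obtain
\[
\beta_n\le\frac{Cp^{j_0+1}}{1-p}\,G(n)+\mu\bigl(1-F(G(j_0))\bigr)^{n-1}.
\]
The last term is $o(G(n))$, because $G(n)^{1/n}\to p>1-F(G(j_0))$. Since $j_0$ is arbitrary, $\beta_n/G(n)\to0$.\qed

\subsection{Proof of Lemma~\ref{lem:dual}}

We have $S(u)=\ln\mu-\int_0^\mu\one_{\{H(y)>u\}}\dif y/y$. By Fubini's theorem,
\begin{equation}\label{eq:J}
J(u)=\ln\mu-\int_0^\mu\Bigl(1-\frac u{H(y)}\Bigr)^+\frac{\dif y}y .
\end{equation}
Subtracting gives $J(u)-S(u)=uT(Q(u))$ when $Q(u)<\mu$. Formula \eqref{eq:J} also shows that $J$ is concave and $J\ge S$, so $S\le\widehat S\le J$.

Both $S$ and $J$ are finite, non-decreasing and right-continuous. They are at most $\ln\mu$ and tend to $-\infty$ at $0$. Hence both maxima in the lemma are attained. For each $\delta>0$ and all large $t$, the point $\delta/2$ is better than every $u\ge\delta$, so the maximizers tend to $0$.

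Since $t=T(x_t)$, formula \eqref{eq:J} gives
\[
J(u)-tu-\ln x_t=\int_{x_t}^\mu\Bigl(1-\frac u{H(y)}\Bigr)\frac{\dif y}y-\int_0^\mu\Bigl(1-\frac u{H(y)}\Bigr)^+\frac{\dif y}y\le0,
\]
with equality at $u=H(x_t)$. This proves the formula for $x_t$. The formula for $m_t$ follows because $Q(H(y))\ge y$, and $H(y)\le u$ whenever $y<Q(u)$. In particular, $\kappa_t\ge0$.

Affine majorants of $S$ and of $\widehat S$ coincide, so $\ln m_t=\sup_u(\widehat S(u)-tu)$. If $u$ maximizes $J(u)-tu$, then $\kappa_t\le J(u)-\widehat S(u)$. This gives $\limsup_t\kappa_t\le\kappa$. Conversely, given a small $u$, let $t$ be a supergradient of $\widehat S$ at $u$. Then $\ln m_t=\widehat S(u)-tu$, and so $\kappa_t\ge J(u)-\widehat S(u)$. As $u\to0$ we have $t\to\infty$, because $\widehat S(0+)=-\infty$. Hence $\limsup_t\kappa_t=\kappa$.

When $t$ increases by at most $1$, each of $\ln x_t$ and $\ln m_t$ decreases by at most its maximizer at $t$, which tends to $0$. The limit superior may therefore be taken over the integers.

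Finally, the upper bound in \eqref{eq:unironed} follows from $\widehat S\ge S$. The lower bound follows from $\kappa_t\ge J(u)-S(u)$, where $u$ maximizes $S(u)-tu$.\qed

\end{document}
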